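\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Wright-Fisher equations with irregular drifts: a short proof]{A short proof of weak well-posedness for Wright-Fisher stochastic heat equations with irregular drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnes, Mytnik and Sun proved weak existence and uniqueness of $[0,1]$-valued solutions to
\[
\partial_t u_t=\tfrac12\Delta u_t+b(u_t)+\sqrt{u_t(1-u_t)}\,\dot W
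\]
on the real line, for a class of power series drifts $b$ which can be non-Lipschitz, or discontinuous, at a zero of the noise coefficient. Their proof rests on a dual particle system with infinite branching. We give a short proof of their theorem in which particles coalesce but never branch. The drift is kept as a source term in the moment duality, and the expected total lifetime of the particles serves as a Lyapunov function for the moment equations. The required bound on the speed of coming down from infinity is proved here as well, by pairing nearby particles.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
This paper concerns the stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:SPDE}
\partial_t u_t(x)=\tfrac12\Delta u_t(x)+b(u_t(x))+\sigma(u_t(x))\dot W_{t,x},\quad t>0,\ x\in\R,
\end{equation}
where $\sigma(z):=\sqrt{z(1-z)}$ and $\dot W$ is a space-time white noise. The drifts of interest are
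\begin{equation}\label{eq:drift}
b(z)=\sum_{0\le k\le\infty}b_kz^k,\quad z\in[0,1],\qquad\text{where } z^\infty:=\1_{\{1\}}(z),
\end{equation}
with real coefficients such that, for some $R\ge1$,
\begin{equation}\label{eq:condition}
\sum_{0\le k\le\infty,\ k\ne1}|b_k|R^{k-1}\le-b_1 .
\end{equation}
The term $k=\infty$ in \eqref{eq:condition} is $|b_\infty|$ if $R=1$, while for $R>1$ the condition requires $b_\infty=0$. In both cases $\sum_k|b_k|<\infty$. Two examples with $R=1$, taken from \cite{BMS25}, are $b(z)=-z(1-z)^q$ with $0<q<1$, and $b(z)=\1_{\{1\}}(z)-z$. For $w=1-u$ they become $w^q(1-w)$ and $\1_{(0,1]}(w)-w$.

Uniqueness in law for \eqref{eq:SPDE} goes back to Shiga \cite{Shi88}, who treated quadratic drifts by a moment duality with Brownian particles. Athreya and Tribe \cite{AT00} extended the duality to a class of Lipschitz power series. Mueller, Mytnik and Ryzhik \cite{MMR21} used Girsanov's theorem for drifts bounded by a multiple of $\sigma$. The class \eqref{eq:drift}--\eqref{eq:condition} was settled by Barnes, Mytnik and Sun \cite{BMS25}. In their dual system a particle may have infinitely many children, so the population may explode. Much of their work goes into constructing this system, showing that it returns from infinity, and justifying the duality through truncation and mollification. It also draws on their analysis of coalescing Brownian motions in \cite{BMS24}.

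More recently, Mytnik and Weinberger \cite{MW25} obtained a related result for super-Brownian motion. Koskela and Tough \cite{KT26} extended the theorem of \cite{BMS25} to all Borel drifts with $-Cz\le b(z)\le C(1-z)$. They run a voting scheme on the branching-coalescing system, and they control that system by quoting \cite[Theorem 1.4]{BMS25}.

Our aim is to prove the theorem of \cite{BMS25} without the branching system, and without quoting any result from \cite{BMS24}, \cite{BMS25} or \cite{KT26}. We do not treat the larger class of drifts in \cite{KT26}.

\subsection{Main result}\label{sec:main}
Let $p_t(x):=e^{-x^2/(2t)}/\sqrt{2\pi t}$ and let $(P_t)_{t\ge0}$ be the heat semigroup. Give $\mathcal C:=\mathcal C(\R,[0,1])$ the topology of locally uniform convergence. For a bounded Borel drift $b$, a \emph{solution} to \eqref{eq:SPDE} is a continuous adapted $\mathcal C$-valued process $u$, on a space $(\Omega,\mathscr F,(\mathscr F_t),\mathbb P)$ carrying an $(\mathscr F_t)$-white noise $W$, such that for all $t>0$ and $x\in\R$, almost surely,
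\begin{equation}\label{eq:mild}
\begin{split}
u_t(x)=P_tu_0(x)&+\int_0^tP_{t-r}(b\circ u_r)(x)\dd r\\
&+\int_0^t\!\!\int p_{t-r}(x-y)\sigma(u_r(y))\,W(\mathrm dr\,\mathrm dy).
\end{split}
\end{equation}
The initial value $u_0$ is allowed to be random.

\begin{theorem}[{\cite[Theorem 1.1]{BMS25}}]\label{thm:main}
Let $b$ be given by \eqref{eq:drift}, with $b(0)\ge0\ge b(1)$, and let \eqref{eq:condition} hold for some $R\ge1$. Then for every $f\in\mathcal C$ the SPDE \eqref{eq:SPDE} has a solution with $u_0=f$, and all such solutions have the same law on $\mathcal C([0,\infty),\mathcal C)$.
\end{theorem}

Besides textbook stochastic calculus and weak convergence, we use two classical facts, both of which are also used in \cite{BMS25}.
\begin{itemize}
\item[(F1)] If $b$ is a polynomial with $b(0)\ge0\ge b(1)$, then \eqref{eq:SPDE} has a solution from every $f\in\mathcal C$. See \cite[Theorem 2.6]{Shi94} and \cite[Section 2.1]{MMR21}.
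\item[(F2)] Let $b$ be bounded and Borel. A continuous $\mathcal C$-valued process $u$ is a solution, possibly on an enlarged space, if and only if for every $\phi\in\mathcal C_c^\infty(\R)$
\begin{equation}\label{eq:MP}
\langle u_t-u_0,\phi\rangle-\int_0^t\Big(\tfrac12\langle u_s,\phi''\rangle+\langle b\circ u_s,\phi\rangle\Big)\dd s,\quad t\ge0,
\end{equation}
is a martingale in the filtration of $u$, with quadratic variation $\int_0^t\langle(\sigma\circ u_s)^2,\phi^2\rangle\dd s$. Here $\langle g,\phi\rangle:=\int g\phi\dd x$. See \cite[Theorem 2.1]{Shi94} and \cite[proof of Lemma 2.4]{KS88}.
\end{itemize}

\subsection{The dual particle system}\label{sec:intro-dual}
Let $\mathcal X:=\bigcup_{n\ge0}\R^n$ be the set of finite lists of real numbers, and write $|\x|$ for the length of $\x\in\mathcal X$. Whatever the drift, our dual is Shiga's dual for the equation \emph{without} drift. One Brownian particle starts from each entry of $\x$, and each pair coalesces at a rate given by its intersection local time; the construction is in Section \ref{sec:construction}. Let $N_t$ be the number of particles alive at time $t$, and set
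\[
\nu_t(\x):=\bE_\x[N_t].
\]
All the estimates we need on this system are contained in the next statement.

\begin{proposition}\label{prop:key}
The following hold for every $t>0$.
\begin{enumerate}
\item If $\x$ is, up to order, a sublist of the concatenation of $\y$ and $\z$, then $\nu_t(\x)\le\nu_t(\y)+\nu_t(\z)$.
\item If all entries of $\x$ are equal, then $\nu_t(\x)\le C_1/\sqrt{t\wedge1}$, where $C_1$ is a universal constant.
\end{enumerate}
\end{proposition}

Here is how it will be used. In the equations for the moments of $u$, the term $b_kz^k$ replaces one particle by $k$ particles at the same place. The resulting change in the number of particles is unbounded in $k$. By Proposition \ref{prop:key}, however, the expected total lifetime $\int_0^t\nu_s\dd s$ grows by at most $2C_1\sqrt t$ for $t\le1$, uniformly in $k$. This makes it a Lyapunov function, and a comparison with it gives uniqueness.

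Several ideas are borrowed. The observation that the integrability of $t^{-1/2}$ is what tames the drift is due to \cite{BMS25}, and our comparison is an analytic counterpart of the count of generations in \cite[Section 3]{BMS25}. The polynomial approximation of $b$ in Section \ref{sec:existence} also comes from that paper. The weight $R^{|\x|}$ is used in \cite{AT00,BMS25}. Proposition \ref{prop:key}\,(2) is known: it follows from \cite[Theorem 1.4 and Proposition 1.5]{BMS24}, where sharp asymptotics are derived from singular solutions of a nonlinear heat equation. See \cite{HT05} for earlier work on the circle. Our proof of it adapts the pairing of nearby particles, a classical device for coalescing random walks \cite{BG80}.

\subsection{Organization of the paper}
Section \ref{sec:duality} defines the particle system, states the duality formula, and deduces weak uniqueness. Proposition \ref{prop:key} is proved in Section \ref{sec:analysis}. The duality formula is proved in Section \ref{sec:proof-duality}, independently of our other results. Section \ref{sec:existence} treats weak existence.

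\section{Duality}\label{sec:duality}

\subsection{The construction of the coalescing Brownian particle system}\label{sec:construction}
As in Tribe \cite{Tri95}, a coalescence will remove the particle with the larger label. Let $\x=(x_1,\dots,x_n)$. Under $\bP_\x$, let $B=(B^1,\dots,B^n)$ be a Brownian motion in $\R^n$ started from $\x$, and let $\Pi^{ij}$, $i<j$, be Poisson processes of rate one, all independent. Put
\[
\ell^{ij}_t:=\lim_{\epsilon\downarrow0}\frac1{2\epsilon}\int_0^t\1_{\{|B^i_s-B^j_s|\le\epsilon\}}\dd s,
\qquad \Gamma^{ij}_t:=\Pi^{ij}(\ell^{ij}_t).
\]
Thus $\ell^{ij}$ is half the semimartingale local time of $B^i-B^j$ at zero. Set $\zeta_1:=\infty$. Inductively, let $\zeta_j$ be the first time $t$ at which $\Gamma^{ij}$ jumps for some $i<j$ with $\zeta_i>t$. Note that $\zeta_j$ does not depend on the particles with labels above $j$. Writing $B^I:=(B^i)_{i\in I}$ for a set $I$ of labels, define
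\[
I_t:=\{i:\zeta_i>t\},\qquad X_t:=B^{I_t}_t\in\mathcal X,\qquad N_t:=|X_t|\le|\x|.
\]

Given $B$, the $\Gamma^{ij}$ are independent Poisson processes with continuous mean functions. So, almost surely, no two of them jump together, and none jumps at a prescribed time. In the filtration generated by $B$ and the $\Gamma^{ij}$, the process $B$ is a Brownian motion, each $\Gamma^{ij}-\ell^{ij}$ is a martingale, and $X$ is a Markov process.

\subsection{The duality formula}
For a solution $u$ with drift $b$, and for $t\ge0$ and $\x\in\mathcal X$, define
\[
m_t(\x):=\E\Big[\prod_iu_t(x_i)\Big],\qquad
h_t(\x):=\sum_i\E\Big[b(u_t(x_i))\prod_{j\ne i}u_t(x_j)\Big].
\]
The function $m$ is jointly continuous with values in $[0,1]$, and $|h_t(\x)|\le\|b\|_\infty|\x|$.

\begin{proposition}\label{prop:duality}
Let $u$ solve \eqref{eq:SPDE} with a bounded Borel drift $b$. Let $\mu\ge0$ and $A_t:=\mu\int_0^tN_s\dd s$. Then for all $t\ge0$ and $\x\in\mathcal X$,
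\begin{equation}\label{eq:duality}
m_t(\x)=\bE_\x\Big[e^{-A_t}m_0(X_t)+\int_0^te^{-A_s}\big(h_{t-s}(X_s)+\mu N_s\,m_{t-s}(X_s)\big)\dd s\Big].
\end{equation}
\end{proposition}

The random variable on the right is bounded, because $N_s\le|\x|$. For $b=0$ and $\mu=0$ the formula is Shiga's duality. We defer the proof to Section \ref{sec:proof-duality} and turn to uniqueness.

\begin{proof}[Proof of the weak uniqueness part of Theorem \ref{thm:main}]
Take $\mu:=-b_1\ge0$, and fix $T\in(0,1]$ with $2\mu C_1\sqrt T\le1/2$. Let $u$ and $u'$ be solutions whose initial values have the same law, and let $m$ and $m'$ be their moment functions.

\emph{Step 1. An inequality for the difference of the moments.}
For $0\le k<\infty$, let $\x^{i,k}$ be the list $\x$ with its $i$-th entry replaced by $k$ copies of that entry. Define the $[0,1]$-valued functions
\[
D_t(\x):=R^{-|\x|}|m_t(\x)-m'_t(\x)|,\qquad
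D^*_t(\x):=\sup_{i\le|\x|,\ 0\le k<\infty}D_t(\x^{i,k}),
\]
both zero on the empty list. By \eqref{eq:drift} and the choice of $\mu$,
\[
h_t(\x)+\mu|\x|\,m_t(\x)=\sum_i\sum_{k\ne1}b_k\,m_t(\x^{i,k}).
\]
Here $m_t(\x^{i,\infty})$ stands for $\lim_{k\to\infty}m_t(\x^{i,k})$, and this term is present only if $R=1$. Since $|\x^{i,k}|=|\x|+k-1$, condition \eqref{eq:condition} gives
\[
\sum_i\sum_{k\ne1}|b_k|\,|m_t(\x^{i,k})-m'_t(\x^{i,k})|\le\mu|\x|R^{|\x|}D^*_t(\x).
\]
Now subtract the formulas \eqref{eq:duality} for $u$ and $u'$. As $m_0=m_0'$ and $R^{N_s}\le R^{|\x|}$, we obtain
\begin{equation}\label{eq:DQ}
D\le QD^*,\qquad\text{where}\quad (QF)_t(\x):=\bE_\x\Big[\int_0^te^{-A_s}F_{t-s}(X_s)\dd A_s\Big].
\end{equation}
The operator $Q$ is linear and preserves order, and $Q1\le1$.

\emph{Step 2. Comparison with a Lyapunov function.}
Let
\[
V_t(\x):=\bE_\x[A_t]=\mu\int_0^t\nu_s(\x)\dd s<\infty.
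\]
By the Markov property at time $s$, and the identity $\int_0^ae^{-y}(1+a-y)\dd y=a$,
\begin{equation}\label{eq:QV}
(Q(1+V))_t(\x)=\bE_\x\Big[\int_0^te^{-A_s}(1+A_t-A_s)\dd A_s\Big]=V_t(\x).
\end{equation}
Proposition \ref{prop:key} gives $\nu_s(\x^{i,k})\le\nu_s(\x)+C_1/\sqrt s$ for $0<s\le1$. Hence
\begin{equation}\label{eq:Vjump}
V_t(\x^{i,k})\le V_t(\x)+\tfrac12,\quad t\le T,\ 0\le k<\infty.
\end{equation}
Fix $\epsilon>0$, and suppose that $D\le a+\epsilon V$ on $[0,T]\times\mathcal X$ for some constant $a\ge0$. By \eqref{eq:Vjump}, on the same set,
\[
D^*\le a+\epsilon/2+\epsilon V\le(a-\epsilon/2)^++\epsilon(1+V).
\]
So \eqref{eq:DQ} and \eqref{eq:QV} improve the assumed bound to
\[
D\le(a-\epsilon/2)^++\epsilon V.
\]
Starting from $a=1$, we reach $D\le\epsilon V$ after finitely many repetitions. Since $\epsilon$ is arbitrary, $D=0$ on $[0,T]\times\mathcal X$. Lists may have repeated entries, and mixed moments determine the law of a bounded random vector. Therefore $u_t$ and $u'_t$ have the same law for each $t\le T$.

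\emph{Step 3. The law of the path.}
We finish by the usual restarting argument, as in \cite[Theorem 4.4.2]{EK86}. If $u$ is a solution, then so is $(u_{s+t})_{t\ge0}$, and it remains one after conditioning on an event in $\mathscr F_s$ of positive probability; this is clear from (F2). Restarting at $T,2T,\dots$ shows that the law of $u_0$ determines the law of $u_t$ for every $t$.

Suppose now that $(u_{t_1},\dots,u_{t_q})$ and $(u'_{t_1},\dots,u'_{t_q})$ have the same law, where $t_1<\dots<t_q$. Condition each vector to lie in the same Borel set of positive probability, and restart at $t_q$. The restarted solutions have the same initial law, hence the same law at any later time. By induction on $q$, all finite-dimensional distributions of $u$ and $u'$ agree.
\end{proof}

\section{Analysis of the dual particle system}\label{sec:analysis}

\begin{proof}[Proof of Proposition \ref{prop:key}\,(1)]
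Let $0<\epsilon<1$. By (F1) there is a solution $u$ with $b=0$ and $u_0\equiv1-\epsilon$. Proposition \ref{prop:duality} with $\mu=0$ gives
\[
\bE_\x\big[1-(1-\epsilon)^{N_t}\big]=\E\Big[1-\prod_iu_t(x_i)\Big],
\]
and likewise for $\y$ and $\z$. Since $u$ takes values in $[0,1]$,
\[
1-\prod_iu_t(x_i)\le\Big(1-\prod_iu_t(y_i)\Big)+\Big(1-\prod_iu_t(z_i)\Big).
\]
Take expectations, divide by $\epsilon$, and let $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}\,(2)]
\emph{Step 1. Two particles.}
Put $c:=\frac12\bE_{(0,1)}[1-\exp(-\ell^{12}_1)]\in(0,\frac12)$. Let $0<r\le1$ and $|y-z|\le r$. By scaling, $\ell^{12}_{r^2}$ under $\bP_{(y,z)}$ has the law of $r\ell^{12}_1$ under $\bP_{(y/r,z/r)}$. By the strong Markov property, $\ell^{12}_1$ is stochastically decreasing in the initial distance. Since $1-e^{-ra}\ge r(1-e^{-a})$ for $a\ge0$, it follows that
\begin{equation}\label{eq:pair}
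\nu_{r^2}(y,z)=2-\bE_{(y,z)}\big[1-\exp(-\ell^{12}_{r^2})\big]\le2(1-cr).
\end{equation}

\emph{Step 2. Pairing.}
By translation we may take $\x=(0,\dots,0)$, with $|\x|\ge1$. Write $g(s):=\nu_s(\x)$. Fix $s\ge0$, $0<r\le1$ and an integer $J\ge1$. Cut $[-Jr,Jr)$ into $2J$ intervals of length $r$. In each interval, group the particles of $X_s$ into pairs, leaving at most one over. Leave the particles outside $[-Jr,Jr)$ unpaired. The number $U$ of unpaired particles then satisfies
\[
U\le2J+(Jr)^{-2}\sum_{i\in I_s}(B^i_s)^2 ,
\]
and optional stopping gives
\[
\bE_\x\Big[\sum_{i\in I_s}(B^i_s)^2\Big]\le\sum_i\bE_\x\big[(B^i_{s\wedge\zeta_i})^2\big]=\sum_i\bE_\x[s\wedge\zeta_i]=\int_0^sg(v)\dd v.
\]
By part (1), applied repeatedly, and \eqref{eq:pair}, we have $\nu_{r^2}(X_s)\le(1-cr)(N_s-U)+U$. Taking expectations and using the Markov property,
\begin{equation}\label{eq:recursion}
g(s+r^2)\le(1-cr)\,g(s)+cr\Big(2J+\frac1{(Jr)^2}\int_0^sg(v)\dd v\Big).
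\end{equation}

\emph{Step 3. Conclusion.}
The function $g$ is continuous, because $N$ is bounded and has no fixed jump times. So $\sqrt v\,g(v)$ attains its maximum $K$ over $[0,1]$ at some $t>0$. Choose
\[
r:=ct,\qquad s:=t-r^2=(1-cr)t,\qquad J\in\big[3\sqrt t/r,\ 4\sqrt t/r\big].
\]
Such an integer $J$ exists because $\sqrt t/r\ge1$. Multiply \eqref{eq:recursion} by $\sqrt t$, and use $g(s)\le K/\sqrt s$ and $\int_0^sg(v)\dd v\le2K\sqrt t$. This yields
\[
K\le\sqrt{1-cr}\,K+cr\Big(\frac8c+\frac{2K}9\Big)\le K+cr\Big(\frac8c+\frac{2K}9-\frac K2\Big).
\]
Hence $K\le C_1:=29/c$, regardless of $|\x|$. This proves the claim up to time $1$, and $g$ is non-increasing afterwards.
\end{proof}

\section{Proof of Proposition \ref{prop:duality}}\label{sec:proof-duality}

We first write the moment equations in terms of independent Brownian motions, and then switch on the coalescence. Working with the mild form makes mollification unnecessary.

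\begin{proof}[Proof of Proposition \ref{prop:duality}]
Fix $t>0$ and $\x=(x_1,\dots,x_n)$. Recall that $\y^{j,0}$ is the list $\y$ without its $j$-th entry.

\emph{Step 1. Independent particles.}
By \eqref{eq:mild} and the stochastic Fubini theorem, the continuous $[0,1]$-valued process $Z^i_s:=P_{t-s}u_s(x_i)$, $s\in[0,t]$, satisfies
\[
Z^i_s=Z^i_0+\int_0^sP_{t-r}(b\circ u_r)(x_i)\dd r+\int_0^s\!\!\int p_{t-r}(x_i-y)\sigma(u_r(y))\,W(\mathrm dr\,\mathrm dy).
\]
The last term is a square integrable martingale on the closed interval $[0,t]$, because $\int_0^t\!\int p_r(y)^2\dd y\dd r<\infty$. The brackets are
\[
\mathrm d\langle Z^i,Z^j\rangle_r=\Big(\int p_{t-r}(x_i-y)\,p_{t-r}(x_j-y)\big(u_r(y)-u_r(y)^2\big)\dd y\Big)\dd r.
\]
Apply It\^o's formula to $\prod_iZ^i$, take expectations, and substitute $s=t-r$. With $p_s(\x,\y):=\prod_kp_s(x_k-y_k)$, Fubini's theorem gives
\begin{align*}
m_t(\x)={}&\int_{\R^n}p_t(\x,\y)\,m_0(\y)\dd\y+\int_0^t\!\!\int_{\R^n}p_s(\x,\y)\,h_{t-s}(\y)\dd\y\dd s\\
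&+\sum_{i<j}\int_0^t\!\!\int_{\{y_i=y_j\}}p_s(\x,\y)\big(m_{t-s}(\y^{j,0})-m_{t-s}(\y)\big)\prod_{k\ne j}\mathrm dy_k\dd s.
\end{align*}
For bounded continuous $\varphi$ we have the standard first moment formula for local time,
\[
\bE_\x\Big[\int_0^t\varphi(s,B_s)\dd\ell^{ij}_s\Big]=\int_0^t\!\!\int_{\{y_i=y_j\}}p_s(\x,\y)\,\varphi(s,\y)\prod_{k\ne j}\mathrm dy_k\dd s.
\]
(It follows by passing to the limit in the definition of $\ell^{ij}$, where the approximations are bounded in $L^2$.) Therefore
\begin{equation}\label{eq:free}
\begin{split}
m_t(\x)=\bE_\x\Big[m_0(B_t)&+\int_0^th_{t-s}(B_s)\dd s\\
&+\sum_{i<j}\int_0^t\big(m_{t-s}((B_s)^{j,0})-m_{t-s}(B_s)\big)\dd\ell^{ij}_s\Big].
\end{split}
\end{equation}

\emph{Step 2. Coalescing particles.}
For $I\subset\{1,\dots,n\}$, $j\in I$ and $s\in[0,t]$, put
\begin{align*}
G^{I,j}_s&:=m_{t-s}(B_s^{I\setminus\{j\}})-m_{t-s}(B^I_s),\\
M^I_s&:=m_{t-s}(B^I_s)+\int_0^sh_{t-r}(B^I_r)\dd r+\sum_{i,j\in I:\,i<j}\int_0^sG^{I,j}_r\dd\ell^{ij}_r.
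\end{align*}
Formula \eqref{eq:free} holds for every time and every list. Applied at $(t-s,B^I_s)$, together with the Markov property of $B$, it says that $M^I_s$ is the conditional expectation of $M^I_t$ given the past at time $s$. So $M^I$ is a martingale, and it is continuous because $m$ is.

Let $Y_s:=m_{t-s}(X_s)$. While the set of living labels is $I$, the process $Y_s$ equals $m_{t-s}(B^I_s)$. It jumps by $G^{I,j}_s$ when $\Gamma^{ij}$ jumps for some $i<j$ in $I$. Hence
\begin{align*}
&Y_s-Y_0+\int_0^sh_{t-r}(X_r)\dd r\\
&\qquad=\sum_I\int_0^s\1_{\{I_{r-}=I\}}\Big(\mathrm dM^I_r+\sum_{i,j\in I:\,i<j}G^{I,j}_r\dd(\Gamma^{ij}_r-\ell^{ij}_r)\Big).
\end{align*}
The right side is a finite sum of local martingales. Integrating by parts, we see that
\[
e^{-A_s}Y_s+\int_0^se^{-A_r}\big(h_{t-r}(X_r)+\mu N_rY_r\big)\dd r,\quad s\in[0,t],
\]
is a local martingale too. It is bounded, so its expectations at $s=0$ and $s=t$ agree. This is \eqref{eq:duality}.
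\end{proof}

\section{Proof of the weak existence part of Theorem \ref{thm:main}}\label{sec:existence}

We approximate $b$ by polynomials. Since $b$ may jump at $1$, we must rule out that the approximate solutions are often close to $1$ without being equal to $1$. The next lemma does so uniformly in the drift.

\begin{lemma}\label{lem:boundary}
For all $\beta\ge0$ and $t>0$ there are numbers $\eta_k(\beta,t)$, tending to $0$ as $k\to\infty$, such that every solution $u$ with a Borel drift bounded by $\beta$ satisfies
\[
\E\big[u_t(x)^k;\,u_t(x)<1\big]\le\eta_k(\beta,t),\quad x\in\R,\ k\ge1.
\]
\end{lemma}

\begin{proof}
Start particles $1,2,\dots$ at $x$. Let $X^k$ be the system of Section \ref{sec:construction} built from the first $k$ of them, and let $N^k_s:=|X^k_s|$. Lifetimes do not depend on larger labels, so $X^k_s$ is a sublist of $X^l_s$ for $k\le l$. Put $N^\infty_s:=\lim_kN^k_s$. By Proposition \ref{prop:key}\,(2) and monotone convergence, $\bE[N^\infty_s]\le C_1/\sqrt{s\wedge1}$. In particular, for each $s>0$ the events $\{N^k_s<N^\infty_s\}$ decrease to a null set as $k\to\infty$.

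On $\{N^k_s=N^\infty_s\}$ we have $X^k_s=X^l_s$ for all $l\ge k$. Apply \eqref{eq:duality} with $\mu=0$ to $X^k$ and to $X^l$, and subtract. This gives
\[
\E\big[u_t(x)^k-u_t(x)^l\big]\le\bP(N^k_t<N^\infty_t)+2\beta\int_0^t\bE\big[N^\infty_s;\,N^k_s<N^\infty_s\big]\dd s=:\eta_k(\beta,t).
\]
The right side does not depend on $x$ or $l$, and it tends to $0$ as $k\to\infty$ by dominated convergence. Letting $l\to\infty$ on the left finishes the proof.
\end{proof}

\begin{proof}[Proof of the weak existence part of Theorem \ref{thm:main}]
\emph{Step 1. Approximation.}
Let $\beta:=\sum_j|b_j|$, and for $1\le l\le\infty$ put $b^{(l)}(z):=\sum_{0\le j\le\infty}b_jz^{j\wedge l}$. Then $b^{(\infty)}=b$. Each $b^{(l)}$ is bounded by $\beta$ on $[0,1]$ and agrees with $b$ at $0$ and $1$. Moreover,
\begin{equation}\label{eq:approx}
|b^{(l)}(z)-b^{(k)}(z)|\le\beta z^k\1_{\{z<1\}},\quad z\in[0,1],\ 1\le k\le l\le\infty.
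\end{equation}
For finite $l$ the drift $b^{(l)}$ is a polynomial, so (F1) provides a solution $u^{(l)}$ with this drift and initial value $f$.

Let $p\ge2$ and $S>0$. By \eqref{eq:mild}, the Burkholder--Davis--Gundy inequality and the usual heat kernel bounds, the fields $v^{(l)}_t:=u^{(l)}_t-P_tf$ satisfy
\[
\big\|v^{(l)}_t(x)-v^{(l)}_s(y)\big\|_{L^p}\le C(p,S,\beta)\big(|t-s|^{1/4}+|x-y|^{1/2}\big),\quad s,t\le S,\ x,y\in\R.
\]
By Kolmogorov's criterion, $(u^{(l)})$ is tight in $\mathcal C([0,\infty),\mathcal C)$. Passing to a subsequence and using Skorokhod's representation, we may assume that $u^{(l)}\to u$ almost surely in this space. Clearly $u_0=f$.

\emph{Step 2. Convergence of the drifts.}
Fix $t>0$ and $x\in\R$. For $k\le l<\infty$, \eqref{eq:approx} and Lemma \ref{lem:boundary}, applied to $u^{(l)}$, give
\begin{align*}
\E\big|b^{(l)}(u^{(l)}_t(x))-b(u_t(x))\big|\le{}&\beta\,\eta_k(\beta,t)+\E\big|b^{(k)}(u^{(l)}_t(x))-b^{(k)}(u_t(x))\big|\\
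&+\beta\,\E\big[u_t(x)^k;\,u_t(x)<1\big].
\end{align*}
The middle term vanishes as $l\to\infty$, since $b^{(k)}$ is continuous. The other two do not depend on $l$ and vanish as $k\to\infty$, the last one by bounded convergence. So the left side tends to $0$ as $l\to\infty$.

\emph{Step 3. The limit is a solution.}
Fix $\phi\in\mathcal C_c^\infty(\R)$. By (F2), the process \eqref{eq:MP} formed from $(u^{(l)},b^{(l)})$ is a martingale in the filtration of $u^{(l)}$. So is its square minus $\int_0^t\langle(\sigma\circ u^{(l)}_s)^2,\phi^2\rangle\dd s$. Both are bounded on bounded time intervals, uniformly in $l$. By Steps 1 and 2, at each time they converge in $L^1$ to the corresponding expressions for $(u,b)$. Testing their increments against bounded continuous functions of the past shows that the two limits are martingales in the filtration of $u$. By (F2), $u$ is a solution to \eqref{eq:SPDE}.
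\end{proof}

\begin{thebibliography}{MMR21}

\bibitem[AT00]{AT00}
S.~Athreya and R.~Tribe, \emph{Uniqueness for a class of one-dimensional stochastic PDEs using moment duality}, Ann. Probab. \textbf{28} (2000), 1711--1734.

\bibitem[BMS24]{BMS24}
C.~Barnes, L.~Mytnik, and Z.~Sun, \emph{On the coming down from infinity of coalescing Brownian motions}, Ann. Probab. \textbf{52} (2024); arXiv:2211.15298.

\bibitem[BMS25]{BMS25}
C.~Barnes, L.~Mytnik, and Z.~Sun, \emph{Wright-Fisher stochastic heat equations with irregular drifts}, Probab. Theory Related Fields (2025), doi:10.1007/s00440-025-01398-1; arXiv:2402.11160.

\bibitem[BG80]{BG80}
M.~Bramson and D.~Griffeath, \emph{Asymptotics for interacting particle systems on $\mathbb Z^d$}, Z. Wahrsch. Verw. Gebiete \textbf{53} (1980), 183--196.

\bibitem[EK86]{EK86}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, New York, 1986.

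\bibitem[HT05]{HT05}
T.~Hobson and R.~Tribe, \emph{On the duality between coalescing Brownian particles and the heat equation driven by Fisher-Wright noise}, Electron. Commun. Probab. \textbf{10} (2005), 136--145.

\bibitem[KS88]{KS88}
N.~Konno and T.~Shiga, \emph{Stochastic partial differential equations for some measure-valued diffusions}, Probab. Theory Related Fields \textbf{79} (1988), 201--225.

\bibitem[KT26]{KT26}
J.~Koskela and O.~Tough, \emph{Well-posedness for Wright--Fisher SPDEs with measurable drift}, preprint (2026), arXiv:2609.23518.

\bibitem[MMR21]{MMR21}
C.~Mueller, L.~Mytnik, and L.~Ryzhik, \emph{The speed of a random front for stochastic reaction-diffusion equations with strong noise}, Comm. Math. Phys. \textbf{384} (2021), 699--732.

\bibitem[MW25]{MW25}
L.~Mytnik and J.~Weinberger, \emph{Weak existence and uniqueness for super-Brownian motion with irregular drift}, preprint (2025), arXiv:2509.10984.

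\bibitem[Shi88]{Shi88}
T.~Shiga, \emph{Stepping stone models in population genetics and population dynamics}, Stochastic processes in physics and engineering (Bielefeld, 1986), Reidel, Dordrecht, 1988, 345--355.

\bibitem[Shi94]{Shi94}
T.~Shiga, \emph{Two contrasting properties of solutions for one-dimensional stochastic partial differential equations}, Canad. J. Math. \textbf{46} (1994), 415--437.

\bibitem[Tri95]{Tri95}
R.~Tribe, \emph{Large time behavior of interface solutions to the heat equation with Fisher-Wright white noise}, Probab. Theory Related Fields \textbf{102} (1995), 289--311.

\end{thebibliography}

\end{document}
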